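\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,booktabs,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pred}{\preccurlyeq}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\define}[1]{{\bf\boldmath #1}}

\begin{document}

\title[Realizing multiparameter persistent homology]{Realizing multiparameter persistent homology over arbitrary fields}
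\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a prime field, every finitely presented multiparameter persistence module is the homology of a finite multifiltered complex in any positive degree, and interleaved modules are realized by nearby filtrations. We extend both statements to all fields by allowing a local system of rank one. For ordinary homology and at least two parameters, we determine exactly when nearby realizable modules have nearby realizations, in the sense that the interleaving distance is universal. This holds if and only if the field is prime and the degree is positive, which disproves a conjecture of Lesnick. On finitely presented modules it holds if and only if the degree is positive and the prime field is existentially closed in the coefficient field. Every failure is by an unbounded factor. Our main tool encodes any system of polynomial equations in a pair of modules with an arbitrarily large gap. It also shows that the interleaving distance is NP-hard to approximate within any constant factor.
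\end{abstract}

\maketitle

\section{Introduction}

In \cite[Section 2.3]{HOST}, Harrington, Otter, Schenck and Tillmann prove the following realization theorem, first stated by Carlsson and Zomorodian \cite{CZ}. If $\KK$ is $\FF_p$, $\Q$ or $\Z$, and $i>0$, then every finitely generated $\N^r$-graded $\KK[x_1,\dots,x_r]$-module is the $i$th homology of a finite multifiltered simplicial complex. They raise the question of other fields, and point out that $i=0$ must be excluded.

Over prime fields Lesnick \cite{L} proved a metric form of the theorem: two $\eps$-interleaved modules are realized by two filtrations of one space that differ by at most $\eps$. It follows that the interleaving distance $d_I$ is the largest stable distance, or \emph{$i$-universal}. He expected that, among the modules that can be realized at all, the restrictions on the field and the degree are unnecessary \cite[Conjecture 5.7]{L}:
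\begin{quote}
For any field $k$ and $i\geq 0$, $d_I$ is $i$-universal.
\end{quote}

We determine what becomes of the realization theorem without these restrictions. Throughout, $k$ denotes the prime field of $\KK$. Our first result removes the hypothesis on the field.

\begin{thm}\label{T:real}
Let $\KK$ be any field or $\Z$, let $r\geq1$ and $i>0$, and let $M$ and $N$ be $\eps$-interleaved, finitely presented $r$-parameter modules over $\KK$. There are a finite simplicial complex $X$, a local system $\LL$ of rank one on $X$, and one-critical filtrations $f,g$ of $X$ such that
\[
H_i(f;\LL)\cong M,\qquad H_i(g;\LL)\cong N,\qquad \|f-g\|_\infty\leq\eps .
\]
If $\KK$ is $\Z$ or a prime field, $\LL$ can be taken trivial. Over a general field, $\LL$ can be taken trivial if and only if $M\cong M_0\otimes_k\KK$ and $N\cong N_0\otimes_k\KK$ for modules $M_0,N_0$ that are $\eps$-interleaved over $k$.
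\end{thm}

The theorem of \cite{HOST} is the case $M=N$, $\eps=0$, with $\KK$ prime or $\Z$.

For ordinary homology, let $\delta_i(M,N)$ be the infimum of the total amount by which filtrations must be perturbed to pass from a realization of $M$ to a realization of $N$ (Definition \ref{D:delta}). Lesnick's conjecture says that $\delta_i=d_I$ on realizable modules. Recall that $k$ is \define{existentially closed} in $\KK$ if every finite system of polynomial equations over $k$ with a solution in $\KK$ has a solution in $k$. Our main result is the following; see also Table \ref{Tab}.

\begin{thm}\label{T:main}
Let $\KK$ be a field, $r\geq2$ and $i\geq0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\delta_i=d_I$ on all $i$-realizable modules if and only if $i>0$ and $\KK=k$. If $i>0$ and $\KK\neq k$, there are pointwise finite-dimensional $i$-realizable modules with $d_I\leq1$ and $\delta_i=\infty$.
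\item We have $\delta_i=d_I$ on all finitely presented $i$-realizable modules if and only if $i>0$ and $k$ is existentially closed in $\KK$. Otherwise, for every $C$ there are two finite multifiltered complexes whose $i$th homology modules have $d_I\leq1$ and $\delta_i\geq C$.
\end{enumerate}
\end{thm}

\begin{table}[h]
\caption{Whether $d_I$ is $i$-universal, for $r\geq 2$. Each negative answer remains negative if a constant factor is allowed.}\label{Tab}
\begin{footnotesize}
\begin{tabular}{llcc}
\toprule
degree & field & finitely presented & all modules\\
\midrule
$i>0$ & $\FF_p$, $\Q$ & yes \cite{L} & yes \cite{L}\\
$i>0$ & $k\neq\KK$ existentially closed, e.g.\ $\KK=\Q(t)$ & yes & no\\
$i>0$ & all others, e.g.\ $\R$, $\mathbb C$, $\FF_4$, $\FF_p(t)$ & no & no\\
$i=0$ & any & no & no\\
\bottomrule
\end{tabular}
\end{footnotesize}
\end{table}

The negative answers in positive degree come from the following algebraic construction.

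\begin{thm}\label{T:gap}
Let $r\geq2$, let $C$ be a positive integer, and let $\Sigma$ be a finite system of polynomial equations over a field $\FF$. There are finitely generated, torsion-free $\N^r$-graded modules $M,N$ over $\FF[x_1,\dots,x_r]$ such that for every field $\KK\supseteq\FF$:
\begin{enumerate}[label=(\roman*)]
\item if $\Sigma$ has a solution in $\KK$, then $M\otimes\KK$ and $N\otimes\KK$ are $1$-interleaved;
\item if not, then $M\otimes\KK$ and $N\otimes\KK$ are not $C$-interleaved.
\end{enumerate}
If $\FF$ is finite or $\Q$, and $r$, $C$ and a bound on the degrees of the equations are fixed, then presentations of $M$ and $N$ can be computed in polynomial time.
\end{thm}

\subsection{Related work}
\begin{itemize}
\item Other fields: Bauer, Botnan, Oppermann and Steen \cite{BBOS} show that a finite diagram of finite-dimensional vector spaces is a direct summand of ordinary homology in positive degree if and only if it is defined over the algebraic elements of $\KK$. They do not consider interleavings.
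\item Degree zero: the modules that arise as $H_0$, and their summands, are studied in \cite{BBP,BBOS}.
\item Universality: the ``if'' part of Theorem \ref{T:main}(i) is \cite[Theorem 5.5]{L}. For $r=1$ and pointwise finite-dimensional modules, universality holds for all fields and degrees \cite[Section 5.4]{L}. The question for non-prime fields is recorded as open in \cite[Remark 5.15]{BL} and in the recent survey \cite[Section 2.4]{BBS}.
\item Complexity: building on \cite{BB}, Bjerkevik, Botnan and Kerber \cite{BBK} prove that over a finite field it is NP-hard to approximate $d_I$ within a factor smaller than $3$. Corollary \ref{C:NP} replaces $3$ by any constant. The idea of encoding linear data at widely separated points of an antidiagonal is taken from these papers and from \cite{CZ}.
\end{itemize}

\subsection{Structure of paper}
\begin{itemize}
\item In Section \ref{S:prelim} we fix definitions and bound $\delta_i$ below by the interleaving distance over the prime field.
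\item In Section \ref{S:real} we prove Theorem \ref{T:real}.
\item In Section \ref{S:gap} we prove Theorem \ref{T:gap} and a version of it for infinite systems.
\item In Section \ref{S:zero} we treat degree zero and complete the proof of Theorem \ref{T:main}.
\item In Section \ref{S:concl} we summarize, and say what remains open.
\end{itemize}

\section{Multiparameter persistence and change of field}\label{S:prelim}

\subsection{Modules, filtrations and distances}
Give $\R^r$ the product order $\pred$. For $\bu\in\R^r$ and $t\in\R$ write $\bu+t$ for $\bu+(t,\dots,t)$.

\begin{defn}
An \define{$r$-parameter module} is a functor $M$ from $\R^r$ to $\KK$-modules. It is \define{finitely presented} if it has finitely many homogeneous generators and relations. Over a field, it is \define{pointwise finite-dimensional} (p.f.d.) if each $M_\bu$ is finite-dimensional, and \define{torsion-free} if all structure maps are injective.

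An \define{$\eps$-interleaving} consists of natural maps $M_\bu\to N_{\bu+\eps}$ and $N_\bu\to M_{\bu+\eps}$ whose two composites are the structure maps. The \define{interleaving distance} $d_I(M,N)$ is the infimum of the $\eps$ for which one exists.
\end{defn}

We regard a finitely generated $\N^r$-graded module as the finitely presented module with the same generators and relations.

For a space $T$ and any function $f\colon T\to\R^r$, let $H_i(f;\KK)$ be the module $\bu\mapsto H_i(\{f\pred\bu\};\KK)$. Modules isomorphic to one of this form are called \define{$i$-realizable}. For a local system $\LL$ on $T$ we define $H_i(f;\LL)$ in the same way. A \define{one-critical filtration} of a simplicial complex is a function that is constant on open simplices and whose sublevel sets are subcomplexes. Inclusions of sublevel sets give an $\eps$-interleaving of $H_i(f;\LL)$ and $H_i(g;\LL)$ whenever $\|f-g\|_\infty\leq\eps$.

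\begin{defn}\label{D:delta}
A \define{chain} from $M$ to $N$ is a finite sequence of pairs $f_j,g_j\colon T_j\to\R^r$, for $1\leq j\leq n$, with
\[
M\cong H_i(f_1;\KK),\qquad H_i(g_j;\KK)\cong H_i(f_{j+1};\KK),\qquad H_i(g_n;\KK)\cong N .
\]
Its \define{length} is $\sum_j\|f_j-g_j\|_\infty$. The \define{realization distance} $\delta_i(M,N)\in[0,\infty]$ is the infimum of the lengths of chains. We set $\delta_i(M,N)=0$ if $M\cong N$.
\end{defn}

An extended pseudometric $d$ on isomorphism classes of modules is \define{$i$-stable} if $d(H_i(f;\KK),H_i(g;\KK))\leq\|f-g\|_\infty$ always holds. By the triangle inequality, $\delta_i$ is the largest $i$-stable pseudometric. In particular $d_I\leq\delta_i$. Following \cite{L}, $d_I$ is \define{$i$-universal} if it dominates every $i$-stable pseudometric on $i$-realizable modules, that is, if it equals $\delta_i$ there. We use the following result for modules that are not finitely presented.

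\begin{thm}[{\cite[Proposition 5.8]{L}}]\label{T:L}
Let $i>0$, and let $M,N$ be any $\eps$-interleaved modules over a prime field $k$. There are functions $f,g$ on one space with $H_i(f;k)\cong M$, $H_i(g;k)\cong N$ and $\|f-g\|_\infty\leq\eps$.
\end{thm}

\subsection{Descent to the prime field}
By the universal coefficient theorem, $H_i(f;\KK)=H_i(f;k)\otimes_k\KK$. We need a form of the Noether--Deuring theorem, and include a proof because the extension may be infinite.

\begin{lem}\label{L:ND}
If $A$ and $B$ are p.f.d.\ modules over $k$ with $A\otimes\KK\cong B\otimes\KK$, then $A\cong B$.
\end{lem}

\begin{proof}
Every p.f.d.\ module is a direct sum of indecomposables with local endomorphism rings \cite[Theorem 1.1]{BC}. The multiplicities are finite, and they are unique by Azumaya's theorem \cite{A}.

Let $L\not\cong L'$ be p.f.d.\ indecomposables over $k$. We claim that $L\otimes\KK$ and $L'\otimes\KK$ have no common nonzero summand. Otherwise there are maps $\alpha\colon L\otimes\KK\to L'\otimes\KK$ and $\beta\colon L'\otimes\KK\to L\otimes\KK$ such that $\beta\alpha$ is a nonzero idempotent. Expanding in a $k$-basis of $\KK$ gives components $\alpha_s\colon L\to L'$ and $\beta_t\colon L'\to L$, finitely many of which are nonzero at any given $\bu$. Each $\beta_t\alpha_s$ is a nonunit of $\End(L)$. If $L_\bu\neq0$, the image of $\End(L)$ in $\End_k(L_\bu)$ is a finite-dimensional local algebra, so its radical $J_\bu$ is nilpotent. Hence the idempotent $(\beta\alpha)_\bu\in J_\bu\otimes\KK$ is zero for all $\bu$, a contradiction.

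Now let $Z$ be an indecomposable summand of $L\otimes\KK$, of multiplicity $c$. By the claim, the multiplicity of $Z$ in $A\otimes\KK$ is $c$ times that of $L$ in $A$. Thus $A\otimes\KK$ determines $A$.
\end{proof}

A chain may pass through modules that are not p.f.d. We deal with this by discarding torsion.

\begin{prop}\label{P:descent}
Let $M_0,N_0$ be torsion-free p.f.d.\ modules over $k$. Then
\[
\delta_i(M_0\otimes\KK,N_0\otimes\KK)\geq d_I(M_0,N_0),
\]
with equality if $i>0$.
\end{prop}

\begin{proof}
For a module $L$, let $\overline L_\bu$ be the image of $L_\bu$ in the colimit of $L$. The functor $L\mapsto\overline L$ commutes with extension of scalars, preserves $\eps$-interleavings, and fixes torsion-free modules. If $L$ is $\eta$-interleaved with a p.f.d.\ module $M$, then $\overline L$ is p.f.d., because the map from $L_\bu$ to the colimit factors through $M_{\bu+\eta}$.

Consider a chain of finite length from $M_0\otimes\KK$ to $N_0\otimes\KK$. Every module in it is interleaved with $M_0\otimes\KK$. Hence the modules $\overline{H_i(f_j;k)}$ and $\overline{H_i(g_j;k)}$ are p.f.d., and Lemma \ref{L:ND} gives isomorphisms over $k$
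\[
M_0\cong\overline{H_i(f_1;k)},\qquad \overline{H_i(g_j;k)}\cong\overline{H_i(f_{j+1};k)},\qquad \overline{H_i(g_n;k)}\cong N_0 .
\]
Composing interleavings over $k$ shows that $d_I(M_0,N_0)$ is at most the length of the chain. The reverse inequality for $i>0$ follows from Theorem \ref{T:L}.
\end{proof}

\section{Realization with local coefficients}\label{S:real}

In this section $\KK$ is a field or $\Z$. For fields, the following lemma is contained in \cite[Theorem 4.4]{L}. We recall the argument, which also works over $\Z$.

\begin{lem}\label{L:pres}
Finitely presented $\eps$-interleaved modules $M,N$ have finite presentations with the same matrix of coefficients, in which the degrees of corresponding generators and relations differ by at most $\eps$ in the sup norm.
\end{lem}

\begin{proof}
Choose finite presentations of $M$ and $N$, and let $\phi,\psi$ be the interleaving maps. For a generator $y$ of $M$, choose a combination $\tilde\phi(y)$ of generators of $N$ of degree $\pred\deg y+\eps$ that represents $\phi(y)$. Define $\tilde\psi(y')$ likewise for generators $y'$ of $N$. Take all generators and relations of both modules, together with the relations $y-\tilde\phi(y)$ and $y'-\tilde\psi(y')$.

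For the first grading, keep the degrees of the generators and relations of $M$ and add $\eps$ to those of $N$. Place $y'-\tilde\psi(y')$ in degree $\deg y'+\eps$ and $y-\tilde\phi(y)$ in degree $\deg y+2\eps$. The relations $y'-\tilde\psi(y')$ eliminate the generators of $N$. The relations of $N$ then become redundant because $\psi$ is a morphism. The relations $y-\tilde\phi(y)$ become redundant because $\psi\phi$ is the structure map. So this grading presents $M$. The symmetric grading presents $N$, and corresponding degrees differ by $\eps$.
\end{proof}

As in \cite{HOST,L}, we use a sphere for each generator and a cell for each relation. The additional ingredient is an acyclic torus whose monodromy supplies the scalars.

\begin{proof}[Proof of Theorem \ref{T:real}]
Take the presentations of Lemma \ref{L:pres}, with generators $y$ and relations $\rho=\sum_y c(\rho,y)\,y$. We first choose a pointed space $B$ with a local system $\LL$.
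\begin{enumerate}[label=(\alph*)]
\item If $\KK$ is $\Z$ or a prime field, clear denominators so that the $c(\rho,y)$ are represented by integers. Let $B$ be a point and $\LL$ trivial.
\item Otherwise, choose $\lambda_1,\dots,\lambda_m\in\KK^\times$ that include all nonzero $c(\rho,y)$, with $\lambda_1\neq1$. Let $B=(S^1)^m$, and let $\LL$ be the rank one system for which the $j$th circle $\gamma_{\lambda_j}$ acts on twisted chains as multiplication by $\lambda_j$. The first circle has no twisted homology, so $H_*(B;\LL)=0$ by the K\"unneth formula.
\end{enumerate}
In both cases $H_i(B;\LL)=0$.

Let $Y=B\vee\bigvee_yS^i_y$. For each relation $\rho$, let $Y_\rho\subseteq Y$ be the union of $B$ and the spheres with $c(\rho,y)\neq0$. Attach an $(i+1)$-cell to $Y_\rho$ along the sum, over these $y$, of the classes $c(\rho,y)[S^i_y]$ in case (a), or $\gamma_{c(\rho,y)}\cdot[S^i_y]$ in case (b). Here the dot is the action of $\pi_1$ on $\pi_i$, and for $i=1$ the sum means the product in any order. Call the result $X$. The attaching maps become null-homotopic under the collapse $Y\to B$, so this collapse extends to a retraction $X\to B$. Pull $\LL$ back to $X$ along it.

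To make $X$ simplicial, triangulate $Y$ with $B$ and the spheres as subcomplexes. Replace each attaching map by a simplicial approximation in $Y_\rho$, and attach its simplicial mapping cone \cite[Section 2.C]{H}.

Choose $\mathbf b$ below all degrees in both gradings. Let $f$ equal $\mathbf b$ on $B$, the first degree of $y$ on $S^i_y\setminus B$, and the first degree of $\rho$ on the part of its cone outside $Y$. Define $g$ in the same way from the second grading. These are one-critical filtrations with $\|f-g\|_\infty\leq\eps$.

Let $X_\bu=\{f\pred\bu\}$. Unless $\mathbf b\pred\bu$, the space $X_\bu$ is empty and $M_\bu=0$. If $\mathbf b\pred\bu$, the retraction gives $H_i(X_\bu;\LL)\cong H_i(X_\bu,B;\LL)$. The twisted cellular complex of this pair is
\[
\bigoplus_{\deg\rho\pred\bu}\KK\xrightarrow{\ (c(\rho,y))\ }\bigoplus_{\deg y\pred\bu}\KK
\]
in dimensions $i+1$ and $i$, naturally in $\bu$. Hence $H_i(f;\LL)\cong M$, and likewise $H_i(g;\LL)\cong N$.

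Finally let $\KK$ be a field. If $\LL$ can be taken trivial, put $M_0=H_i(f;k)$ and $N_0=H_i(g;k)$. Conversely, given $M_0$ and $N_0$, they are finitely presented because this property descends along field extensions. Apply case (a) over $k$ and extend scalars.
\end{proof}

If $M=N$ is $\N^r$-graded and $\eps=0$, we may take $\mathbf b=\mathbf 0$, and $f$ has values in $\N^r$. Thus every finitely generated $\N^r$-graded module over any field is realized in the setting of \cite{HOST}, once local coefficients are allowed.

\begin{cor}
Over any field and for any $i>0$, the largest pseudometric on finitely presented modules that is stable for $H_i$ with rank one local coefficients is $d_I$.
\end{cor}

\begin{exm}
Let $\lambda\in\KK\setminus k$. In the constant module $\KK^2$, let $M$ be generated by $(1,0)$, $(0,1)$, $(1,1)$, $(1,\lambda)$ in degrees $(3,0)$, $(2,1)$, $(1,2)$, $(0,3)$. The cross-ratio of the four lines is an invariant of $M$ and does not lie in $k$. So every realization of $M$ needs a nontrivial local system.
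\end{exm}

\section{Polynomial equations and interleavings}\label{S:gap}

The idea of this section is to take one involution for each solution of $\Sigma$, with no further relations. A reduced word of odd length has a last letter, so an odd word that is defined over $\FF$ should give a solution defined over $\FF$. We construct a finite-dimensional algebra in which this reasoning applies to every odd unit of bounded length.

\subsection{Functions on words}
We allow infinite systems. A \define{system} $\Sigma$ over $\FF$ is a set of polynomials in countably many variables. Each variable has a positive integer weight, there are finitely many of each weight, and degree means weighted degree. In a finite system all weights are $1$. Let $\xi_1,\xi_2,\dots$ be disjoint copies of the tuple of variables; we call them \define{letters}.

For $m,D\geq0$, let $A_{m,D}$ be the space of polynomials in $\xi_1,\dots,\xi_m$ of degree at most $D$, modulo the span of the products $h\cdot q(\xi_j)$ with $q\in\Sigma$ and $\deg h+\deg q\leq D$. This space is finite-dimensional, and $A_{0,D}=\FF$. The following operations preserve the relations, and so are well defined:
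\begin{itemize}
\item substituting letters for letters;
\item multiplication by a polynomial of degree at most $e$, as a map $A_{m,D}\to A_{m,D+e}$;
\item separating the first $m$ letters from the last $n$, as a map $A_{m+n,D}\to A_{m,D}\otimes A_{n,D}$.
\end{itemize}
For $1\leq j<m$, let $p_j$ be the idempotent operator on $A_{m,D}$ that substitutes $\xi_j$ for $\xi_{j+1}$. Put $I_{m,D}=\bigcap_{j<m}\ker p_j$, so that $I_{1,D}=A_{1,D}$.

\begin{defn}
A \define{word function} of degree at most $D$ is a sequence $\varphi=(\varphi_m)_{m\geq0}$ with $\varphi_m\in A_{m,D}$ and
\begin{equation}\label{E:word}
p_j\varphi_m=\varphi_{m-2}(\xi_1,\dots,\xi_{j-1},\xi_{j+2},\dots,\xi_m)\quad\text{in }A_{m,D},\qquad 1\leq j<m .
\end{equation}
We write $W_D$ for the space of these sequences.
\end{defn}

Condition \eqref{E:word} says that equal adjacent letters cancel. The first part of the next proof adapts Moore's argument that simplicial groups satisfy the Kan condition \cite[Theorem 17.1]{M}.

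\begin{lem}\label{L:extend}
\begin{enumerate}[label=(\roman*)]
\item Every finite sequence $(\varphi_0,\dots,\varphi_{m-1})$ satisfying \eqref{E:word} extends to a word function. In particular, every element of $I_{m,D}$ is the $m$th term of a word function whose earlier terms vanish.
\item If $m>D+1$ then $I_{m,D}=0$. Hence a word function is determined by $\varphi_0,\dots,\varphi_{D+1}$, and $W_D$ is finite-dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
(i) It suffices to construct $\varphi_m$, and we may assume $m\geq2$. Let $\theta_j$ be the right side of \eqref{E:word}, so that $p_j\theta_j=\theta_j$. For $l<j$, the operator $p_lp_j$ evaluates its argument on the word obtained by copying letter $l$ into position $l+1$, and then letter $j$ into position $j+1$. This word has equal letters in positions $l,l+1$ and in positions $j,j+1$. Therefore
\[
p_lp_jp_l=p_lp_j\qquad\text{and}\qquad p_lp_j\theta_l=p_lp_j\theta_j .
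\]
For the second identity, if $j=l+1$ then deleting either pair gives the same word. If $j>l+1$ then, by \eqref{E:word} for $\varphi_{m-2}$, both sides equal $\varphi_{m-4}$ of the word with both pairs deleted.

Put $\psi_0=0$ and $\psi_j=\psi_{j-1}+\theta_j-p_j\psi_{j-1}$. We claim that $p_l\psi_j=\theta_l$ for all $l\leq j$. This is clear for $l=j$. For $l<j$ it follows by induction on $j$, since
\[
p_l(\theta_j-p_j\psi_{j-1})=p_lp_j(\theta_j-p_l\psi_{j-1})=p_lp_j(\theta_j-\theta_l)=0 .
\]
Take $\varphi_m=\psi_{m-1}$.

(ii) The operator $(1-p_{m-1})\cdots(1-p_1)$ is the identity on $I_{m,D}$. A monomial of degree at most $D<m-1$ omits some letter $\xi_{j+1}$ with $1\leq j<m$. Applying $1-p_1,\dots,1-p_{j-1}$ does not introduce that letter, and $1-p_j$ then gives zero. So the operator is zero.
\end{proof}

\subsection{The algebra of words}
For $\varphi\in W_D$, let $\varphi_{m,n}\in A_{m,D}\otimes A_{n,D}$ be the image of $\varphi_{m+n}$. This double sequence satisfies \eqref{E:word} in each factor. For fixed $n$ it therefore lies in $W_D\otimes A_{n,D}$. Expanding in a basis of $W_D$, the coefficients form word functions as $n$ varies. We obtain a map $\Delta\colon W_D\to W_D\otimes W_D$. It is coassociative, since both iterates split words into three parts, and $\varphi\mapsto\varphi_0$ is a nonzero counit.

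\begin{defn}
Let $E_D$ be the finite-dimensional algebra dual to $W_D$. Splitting sequences into their terms of even and odd index gives a $\Z/2$-grading $E_D=E_D^0\oplus E_D^1$. The \define{length} $\ell(a)$ of $0\neq a\in E_D$ is the least $m$ such that $a(\varphi)$ depends only on $\varphi_0,\dots,\varphi_m$. We set $\ell(0)=-\infty$.
\end{defn}

We have $\ell(1)=0$ and $\ell(a)\leq D+1$, and nonzero odd elements have odd length. If $\ell(a)=m$, we can write $a(\varphi)=\sum_{l\leq m}a_l(\varphi_l)$ with $a_l\in A_{l,D}^*$. If also $\ell(b)=n$, then
\begin{equation}\label{E:prod}
(ab)(\varphi)=\sum_{l\leq m,\ l'\leq n}(a_l\otimes b_{l'})(\varphi_{l,l'}),
\end{equation}
so $\ell(ab)\leq m+n$. For $m\geq1$, Lemma \ref{L:extend}(i) shows that the restriction of $a_m$ to $I_{m,D}$ depends only on $a$. It is nonzero by the minimality of $m$. We call it the \define{leading term} of $a$.

For $D\leq D'$ the natural map $W_D\to W_{D'}$ induces an algebra homomorphism $E_{D'}\to E_D$, which we call \define{restriction}. It preserves parity and does not increase length. When it preserves the length of $a$, the leading terms are compatible with $I_{m,D}\to I_{m,D'}$. All these constructions commute with extension of the ground field.

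The next lemma is modelled on the leading term arguments used to study units in free products of rings \cite{C}.

\begin{lem}\label{L:char}
Let $D'\geq2D+e$, and let $a,b\in E_{D'}$ be odd elements with $ab=1$. Suppose that restriction to $E_D$ preserves their lengths $m$ and $n$. Choose $\alpha\in I_{m,D}$ with $a_m(\alpha)=1$, and for polynomials $h$ of degree at most $e$ in one letter put
\[
\chi(h)=a_m\bigl(\alpha\cdot h(\xi_m)\bigr).
\]
Then $\chi(1)=1$, we have $\chi(gh)=\chi(g)\chi(h)$ whenever $\deg g+\deg h\leq e$, and $\chi(q)=0$ for every $q\in\Sigma$ of degree at most $e$.
\end{lem}

\begin{proof}
The first assertion is the choice of $\alpha$. The last holds because $\alpha\cdot q(\xi_m)=0$ in $A_{m,D'}$. For the second, choose $\beta\in I_{n,D}$ with $b_n(\beta)=1$, and consider
\[
\alpha(\xi_1,\dots,\xi_m)\,h(\xi_m)\,\bigl(g(\xi_m)-g(\xi_{m+1})\bigr)\,\beta(\xi_{m+1},\dots,\xi_{m+n})\in A_{m+n,D'} .
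\]
The operator $p_j$ kills the factor $\alpha$ if $j<m$, the difference if $j=m$, and the factor $\beta$ if $j>m$. So this element lies in $I_{m+n,D'}$. By Lemma \ref{L:extend}(i) it is the term $\varphi_{m+n}$ of a word function whose earlier terms vanish. Now $(ab)(\varphi)=\varphi_0=0$, and \eqref{E:prod} gives
\[
\chi(gh)=\chi(h)\,b_n\bigl(g(\xi_1)\cdot\beta\bigr).
\]
Taking $h=1$ identifies the last factor with $\chi(g)$.
\end{proof}

We call a family $a^{(D)}\in E_D$ \define{compatible} if it is preserved by restriction.

\begin{prop}\label{P:units}
\begin{enumerate}[label=(\roman*)]
\item A solution of $\Sigma$ in $\KK\supseteq\FF$ gives a compatible family of odd elements $w^{(D)}\in E_D\otimes\KK$ of length $1$ with $(w^{(D)})^2=1$.
\item Let $\Sigma$ be finite with equations of degree at most $e$, where $e\geq1$, and let $D=(2^C-1)e$. If $E_D$ has an odd unit $a$ with $\ell(a),\ell(a^{-1})\leq C$, then $\Sigma$ has a solution in $\FF$.
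\item Let $\Sigma$ be arbitrary. If there is a compatible family of odd units $a^{(D)}$, $D\in\N$, such that they and their inverses have bounded length, then $\Sigma$ has a solution in $\FF$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $\zeta$ is a solution, put $w^{(D)}(\varphi)=\varphi_1(\zeta)$. Its square sends $\varphi$ to $\varphi_2(\zeta,\zeta)=\varphi_0$.

(ii) Put $D_j=(2^j-1)e$, so that $D_{j+1}=2D_j+e$. The restrictions of $a$ and $a^{-1}$ to $E_{D_j}$ are odd units, and their lengths are nondecreasing in $j$. The sum of the two lengths is an even number between $2$ and $2C$. It therefore agrees for two consecutive values of $j\in\{0,\dots,C\}$, and then so do both lengths. Lemma \ref{L:char} applies. Its functional $\chi$ is evaluation at a point with coordinates in $\FF$, and this point solves $\Sigma$.

(iii) Choose $D$ beyond which both lengths are constant, and fix $\alpha\in I_{m,D}$ as in Lemma \ref{L:char}. Since $\alpha\cdot h(\xi_m)\in I_{m,D'}$ and leading terms are compatible, $\chi(h)$ does not depend on the choice of a large $D'$. Letting $e$ grow, we obtain an $\FF$-algebra homomorphism from the polynomial ring to $\FF$ that vanishes on $\Sigma$.
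\end{proof}

\subsection{From algebras to modules}\label{SS:modules}
We treat two cases together. In the \emph{finite case}, $\Sigma$ is finite and $\mathcal D=\{0,\dots,(2^C-1)e\}$. In the \emph{infinite case}, $\Sigma$ is arbitrary and $\mathcal D=\N$.

Consider a quiver with vertices $v=(D,\nu)\in\mathcal D\times\Z/2$, and its two representations
\[
P_v=E_D^{\nu},\qquad Q_v=E_D^{\nu+1}.
\]
The arrows act as the left multiplications by the elements of a homogeneous basis of each $E_D$, the restrictions from $D+1$ to $D$, and the identity at each vertex. A morphism $P\to Q$ commutes with left multiplication, so it is right multiplication by the images of the elements $1\in E_D$. Thus isomorphisms $P\to Q$ correspond to compatible families of odd units.

Let $V^P=\bigoplus_v(P_v\oplus P_v')$, where $P'_v$ is a second copy of $P_v$. Mark the following subspaces: each $P_v$, each $P'_v$, and for each arrow $v\to v'$ its graph in $P_v\oplus P'_{v'}$. Define $V^Q$ and its marked subspaces in the same way. A linear isomorphism $V^P\to V^Q$ that carries every marked subspace onto its counterpart is the same as an isomorphism $P\to Q$. Indeed, the graphs of the identity arrows force it to act equally on the two copies, and the other graphs then force it to commute with the arrows.

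List the marked subspaces as $V_j^P$ and $V_j^Q$, for $j=1,2,\dots$. In the finite case list each once and put $C_j=C$. In the infinite case list each infinitely often and put $C_j=j$. For $t\in\R$, let $V_j^P(t)$ consist of the elements of length at most $t$ if $V_j^P$ is one of the $P_v$. For the other marked subspaces, let $V^P_j(t)$ be zero for $t<0$ and all of $V^P_j$ for $t\geq0$. Define $V_j^Q(t)$ likewise. Choose integers $h_j\geq 0$ with $V_j^P(h_j)=V_j^P$ and $V_j^Q(h_j)=V_j^Q$.

Choose integers $z_1<z_2<\cdots$ with $|z_j-z_l|>h_j+C_j$ whenever $l\neq j$, and put $\bz_j=(z_j,-z_j,0,\dots,0)\in\R^r$. Writing $\min$ for the least coordinate of a vector, define
\[
M_\bu=\sum_jV_j^P\bigl(\min(\bu-\bz_j)\bigr)\subseteq V^P,\qquad
N_\bu=\sum_jV_j^Q\bigl(\min(\bu-\bz_j)\bigr)\subseteq V^Q,
\]
with inclusions as structure maps. These modules are torsion-free, with colimits $V^P$ and $V^Q$. They are p.f.d., since only finitely many $\bz_j$ lie below any $\bu$. In the finite case they have finitely many generators, all in integer degrees. After a common translation they are then finitely generated $\N^r$-graded modules.

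\begin{lem}\label{L:encode}
A solution of $\Sigma$ in $\KK$ gives a $1$-interleaving of $M\otimes\KK$ and $N\otimes\KK$. Conversely, suppose that $M$ and $N$ are $c$-interleaved, with $c\leq C$ in the finite case. Then there is a compatible family of odd units $a^{(D)}$, $D\in\mathcal D$, such that they and their inverses have length at most $c$.
\end{lem}

\begin{proof}
Right multiplication by the elements of Proposition \ref{P:units}(i) gives mutually inverse maps between $V^P\otimes\KK$ and $V^Q\otimes\KK$. They preserve the marked subspaces and raise each filtration by at most $1$. This proves the first assertion.

For the second, note that $\min(\bz_j+t-\bz_l)=t-|z_j-z_l|$. Hence
\[
M_{\bz_j+t}=V_j^P(t)\quad\text{and}\quad N_{\bz_j+t}=V_j^Q(t)\qquad\text{for }t\leq h_j+C_j .
\]
A $c$-interleaving induces an isomorphism of colimits $\Phi\colon V^P\to V^Q$ with $\Phi(M_\bu)\subseteq N_{\bu+c}$ and $\Phi^{-1}(N_\bu)\subseteq M_{\bu+c}$. If $C_j\geq c$ and $t\leq h_j$, it follows that
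\[
\Phi\bigl(V_j^P(t)\bigr)\subseteq V_j^Q(t+c),\qquad \Phi^{-1}\bigl(V_j^Q(t)\bigr)\subseteq V_j^P(t+c).
\]
Every marked subspace occurs with $C_j\geq c$. Taking $t=h_j$ shows that $\Phi$ is right multiplication by a compatible family of odd units. Taking $t=0$, and applying $\Phi$ and $\Phi^{-1}$ to $1\in E_D$, gives the bounds on their lengths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gap}]
Take $M$ and $N$ from the finite case. Part (i) is the first assertion of Lemma \ref{L:encode}. The construction commutes with extension of scalars, so (ii) follows from Lemma \ref{L:encode} and Proposition \ref{P:units}(ii), applied over $\KK$.

For fixed $C$ and $e$, the degrees $D\in\mathcal D$ are bounded. By Lemma \ref{L:extend}, computing $W_D$ and $\Delta$ involves only the spaces $A_{m,D}$ with $m\leq2D+2$. Each of these is given by polynomially many monomials and linear relations. So a bounded number of rounds of linear algebra produces the algebras, their filtrations and the marked subspaces. There are polynomially many marked subspaces, and the $z_j$ can be chosen polynomially bounded. Thus $M$ and $N$ are given by polynomially many generating vectors, with degrees in a grid of polynomial size. To obtain presentations, compute at each grid point a basis of the linear relations among the generators lying below it.
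\end{proof}

\begin{cor}\label{C:NP}
Fix $r\geq2$, and let $\FF$ be a finite field or $\Q$. For every constant $C>1$, it is NP-hard to distinguish $d_I(M,N)\leq1$ from $d_I(M,N)\geq C$, given presentations of $M$ and $N$ over $\FF$. Over $\Q$, any algorithm that approximates $d_I$ within a constant factor would decide whether a system of polynomial equations has a rational solution.
\end{cor}

\begin{proof}
An instance of 3-SAT is a system with one equation $y^2=y$ for each variable and one cubic equation for each clause. Both assertions now follow from Theorem \ref{T:gap}.
\end{proof}

\begin{prop}\label{P:infinite}
If $r\geq2$ and $\KK\neq k$, there are torsion-free p.f.d.\ modules $M_0,N_0$ over $k$ with $d_I(M_0\otimes\KK,N_0\otimes\KK)\leq1$ and $d_I(M_0,N_0)=\infty$.
\end{prop}

\begin{proof}
Choose $\theta\in\KK\setminus k$. The field $k(\theta)$ is countable. Take one variable for each of its elements, with distinct weights, and let $\Sigma$ consist of all polynomial relations over $k$ among these elements. Then $\Sigma$ has a solution in $\KK$. A solution in $k$ would be a $k$-algebra homomorphism $k(\theta)\to k$, which is impossible because a homomorphism of fields is injective. Take the modules from the infinite case, and apply Lemma \ref{L:encode} and Proposition \ref{P:units}(iii).
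\end{proof}

\section{Degree zero and the proof of the main theorem}\label{S:zero}

\subsection{Homology in degree zero}
The obstruction in degree zero is different, and is present over prime fields as well. A linear map can move a trivial representation from one orbit of a permutation to the next, whereas an equivariant map of sets must send fixed points to fixed points.

\begin{thm}\label{T:zero}
Let $\KK$ be any field, $r\geq2$ and $n\geq1$. There are one-critical filtrations $f,f'$ of a finite graph such that $M=H_0(f;\KK)$ and $N=H_0(f';\KK)$ satisfy $d_I(M,N)\leq1$ and $\delta_0(M,N)\geq n$.
\end{thm}

\begin{proof}
\emph{The graph.} Choose a prime $q$ different from the characteristic of $\KK$. Let $\Omega=\{*\}\sqcup O_1\sqcup\dots\sqcup O_n$ with $|O_j|=q$. Let $\sigma$ be a permutation that fixes $*$ and acts on each $O_j$ as a $q$-cycle. Define two functions on $\Omega$ by
\[
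\tau(*)=0,\quad \tau|_{O_j}=j,\qquad\qquad \tau'(*)=n,\quad \tau'|_{O_j}=j-1 .
\]
The graph has vertex set $\Omega\times\{1,2\}$. For each $\omega$ it has an edge of the first kind from $(\omega,1)$ to $(\omega,2)$, and an edge of the second kind from $(\omega,1)$ to $(\sigma\omega,2)$. We subdivide the edges to make it simplicial. With $\Lambda=7n$, put
\[
\bz_1=(\Lambda,0),\quad \bz_2=(0,\Lambda),\quad \bz_3=(3\Lambda,2\Lambda),\quad \bz_4=(2\Lambda,3\Lambda),
\]
repeating the last coordinate if $r>2$. Let $f$ be $\bz_1+\tau(\omega)$ on $(\omega,1)$ and $\bz_2$ on $(\omega,2)$. On the interiors of edges of the first and second kind let it be $\bz_3$ and $\bz_4$, respectively. Define $f'$ in the same way using $\tau'$.

\emph{The interleaving.} Put $e_0=*$ and $e_j=\sum_{\omega\in O_j}\omega$ in $\KK[\Omega]$. Since $q$ is invertible, $\KK[\Omega]$ is the direct sum of the lines $\KK e_j$ and the subspaces of the $\KK[O_j]$ with coefficient sum zero. Let $\Phi$ be the identity on the latter, and put $\Phi e_j=e_{j+1}$ for $j<n$ and $\Phi e_n=e_0$. Then $\Phi$ commutes with $\sigma$. Both $\Phi$ and $\Phi^{-1}$ shift the filtrations defined by $\tau$ and $\tau'$ by at most $1$. On $0$-chains, $\Phi\oplus\Phi$ preserves the span of the boundaries of the edges of each kind. It therefore induces a $1$-interleaving of $M$ and $N$.

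\emph{An invariant.} For a functor $L$ from $\R^r$ to sets or vector spaces, $1\leq j\leq4$ and $s\in[0,n]$, put
\[
L^{j,s}=\im\bigl(L_{\bz_j+2n+s}\to L_{\bz_j+4n+s}\bigr).
\]
Let $L$ be a module that is $n$-interleaved with $M$. The structure maps of $M$ along the segment from $\bz_j+n$ to $\bz_j+6n$ are isomorphisms. Hence in the factorization
\[
L_{\bz_j+2n+s}\to M_{\bz_j+3n+s}\to L_{\bz_j+4n+s}
\]
the first map is surjective and the second is injective. This gives $L^{j,s}\cong M_{\bz_j+3n+s}$, compatibly with the structure maps. It follows that the maps $L^{j,0}\to L^{j,s}$, and the four maps
\[
L^{1,s}\to L^{4,s}\leftarrow L^{2,s}\to L^{3,s}\leftarrow L^{1,s},
\]
are isomorphisms. Going around this cycle with $s=0$ defines an automorphism $\sigma_L$ of $L^{1,0}$. It is conjugate to $\sigma$, so $\sigma_L^q=1$.

For $0\leq t\leq2n$, let $L[t]$ be the image of $L_{\bz_1+t}$ in $L^{1,0}$, and let $U$ be the span of its translates under $\sigma_L$. We say that $L$ \emph{has a fixed point at time $t$} if $\dim U<q\dim U^{\sigma_L}$. This property depends only on the isomorphism class of $L$.

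Suppose that $L=\KK[Z]$, where $Z$ is the functor of path components of the sublevel sets of a function. Linearization commutes with images, so the corresponding maps between the sets $Z^{j,s}$ are bijections. Thus $\sigma_L$ is induced by a permutation of $Z^{1,0}$. If $Z[t]$ meets $a$ orbits of size $1$ and $b$ orbits of size $q$, then
\[
q\dim U^{\sigma_L}-\dim U=q(a+b)-(a+qb)=(q-1)a .
\]
So $L$ has a fixed point at time $t$ if and only if $Z[t]$ contains a fixed point of the permutation.

\emph{The lower bound.} Suppose there is a chain from $M$ to $N$ of length less than $n$. All modules in it are $n$-interleaved with $M$. Consider one of its pairs of functions, at distance $\eps$, with functors of path components $Z$ and $Z'$. The natural maps $Z_\bu\to Z'_{\bu+\eps}$ induce maps $Z^{j,0}\to Z'^{\,j,\eps}\cong Z'^{\,j,0}$ that commute with the four maps of the cycle. The map for $j=1$ is therefore equivariant, and it sends $Z[t]$ into $Z'[t+\eps]$ whenever $t+\eps\leq2n$. Thus a fixed point of $\KK[Z]$ at time $t$ gives a fixed point of $\KK[Z']$ at time $t+\eps$.

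Since $\tau(*)=0$, the module $M$ has a fixed point at time $0$. Following the chain, $N$ has one at a time less than $n$. This contradicts $\tau'(*)=n$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
For $i=0$, all assertions follow from Theorem \ref{T:zero}. Let $i>0$.

(i) If $\KK=k$, then $\delta_i=d_I$ by Theorem \ref{T:L}. If $\KK\neq k$, take $M_0,N_0$ from Proposition \ref{P:infinite}. Their extensions to $\KK$ are $i$-realizable by Theorem \ref{T:L}. They satisfy $d_I\leq1$, and $\delta_i=\infty$ by Proposition \ref{P:descent}.

(ii) Suppose that $k$ is existentially closed in $\KK$, and let $M,N$ be finitely presented, $i$-realizable and $\eps$-interleaved. Then $M\cong M_0\otimes\KK$ and $N\cong N_0\otimes\KK$ with $M_0,N_0$ finitely presented over $k$. Spaces of morphisms between finitely presented modules are finite-dimensional and commute with extension of scalars. So the $\eps$-interleavings of $M_0$ and $N_0$ are the solutions in $k$ of a finite system of quadratic equations, whose solutions in $\KK$ are the $\eps$-interleavings of $M$ and $N$. By hypothesis there is a solution in $k$. Theorem \ref{T:real} then gives $\delta_i(M,N)\leq\eps$. Hence $\delta_i=d_I$ on these modules.

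If $k$ is not existentially closed in $\KK$, choose a finite system over $k$ that has a solution in $\KK$ but none in $k$. Let $M_0,N_0$ be the modules that Theorem \ref{T:gap} assigns to it. By Theorem \ref{T:real}, their extensions to $\KK$ are the ordinary $i$th homology of finite multifiltered complexes. They satisfy $d_I\leq1$, and $\delta_i\geq C$ by Proposition \ref{P:descent}. \qed

\begin{rmk}
In characteristic $p$, the prime field is existentially closed only in itself, as the equation $(y^p-y)y'=1$ shows. The field $\Q$ is existentially closed in its purely transcendental extensions, by specialization. It is not existentially closed in any field containing an irrational algebraic number. This accounts for the examples in Table \ref{Tab}.
\end{rmk}

\section{Conclusion}\label{S:concl}

With rank one local coefficients, the realization theorem and its metric form hold over every field in positive degree. With ordinary coefficients and $r\geq2$, Theorem \ref{T:main} decides for every field and every degree whether the metric form survives. When it does not, no constant factor repairs it. In positive degree the reason is that ordinary homology sees interleavings over the prime field, and these can be arbitrarily more costly than interleavings over $\KK$.

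Three questions are not settled here. We have not treated one-parameter modules that fail to be pointwise finite-dimensional. Proposition \ref{P:descent} computes $\delta_i$ for $i>0$ on torsion-free p.f.d.\ modules, and we do not know whether the same formula holds in the presence of torsion. Finally, we have no algebraic description of $\delta_0$.

\end{document}
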